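\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pff}{\par\noindent{\bf Proof}. }
\newcommand{\dfn}{\par\medskip\noindent{\bf Definition}. }
\newcommand{\rmk}{\par\medskip\noindent{\bf Remark}. }
\newcommand{\fl}{\par\noindent}
\newcommand{\bbe}{\par\vskip .15pc\hangindent=1pc\hangafter=1\noindent}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A SHORT PROOF THAT THE T FUNCTIONALS}\smallskip
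\centerline{\bf OF LOCATION AND SCATTER ARE ANALYTIC}
\markboth{ANALYTICITY OF T FUNCTIONALS}{ANALYTICITY OF T FUNCTIONALS}
\bigskip

\begin{quote}
{\it Abstract}.
Dudley, Sidenko and Wang proved that the location and scatter
M-functionals obtained from a $t_\nu$ likelihood, $\nu>1$, are analytic
on their whole domain for the dual bounded Lipschitz norm, and in
dimension one also for the sup norm on distribution functions. A short
proof is given here, including existence and uniqueness of the
functionals. One use of Jensen's inequality shows that a critical point
is both the unique absolute minimum and nondegenerate. Analyticity then
comes from a geometric series and a bound for products. The same proof
gives analyticity, in every dimension, for the affinely invariant norm
defined by quadratic inequalities, and hence asymptotic normality
without moment conditions.
\end{quote}

\section{Introduction}
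The purpose of this paper is to simplify the proof of the main theorem of
Dudley, Sidenko and Wang (2008, 2009), referred to as DSW, with the
numbering of the longer 2008 version. Fitting an elliptical $t$
distribution with $\nu>1$ degrees of freedom to a law $P$ on $\RR^d$, by
maximum likelihood, gives a functional $(\mu_\nu,\Sigma_\nu)$. It is
defined exactly when no proper affine subspace carries too much of the
mass of $P$. Theorem 9 of DSW says that it is analytic throughout this
domain. All five parts of that theorem are contained in Theorem
\ref{main} below. The proof starts from the definitions, and the only
substantial result it quotes is the implicit function theorem, stated in
the Appendix.

There are three steps. The first is to solve the likelihood equation.
Maronna (1976) did so by a decreasing iteration, under a condition on
hyperplanes stronger than necessary. Kent and Tyler (1991) found the sharp
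condition for samples, and D\"umbgen and Tyler (2005) treated general laws
for integer $\nu$. DSW showed, by an induction over eigenvalues, that the
criterion tends to infinity at the boundary of the parameter space.
D\"umbgen, Pauly and Schweizer (2015) simplified this by using geodesic
convexity, that is, convexity along matrix exponentials, following
Auderset, Mazza and Ruh (2005) and Wiesel (2012). Recently Ayadi, Bouchard
and Pascal (2026, Lemma 1) showed for samples that the decreasing
iteration already works under the sharp condition. They use a trace
inequality involving spectral projections of the iterates. The proof of
Theorem \ref{scatter}(b) has the same plan as theirs. It applies to all
laws and needs only one fixed projection.

The second step is to show that a solution is unique, is the absolute
minimum, and has a nonsingular Hessian. DSW give a separate argument for
each of these facts, while the later papers just cited rely on geodesic
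convexity. Here all three follow from one inequality, Lemma \ref{jensen},
applied to $-\log(1+t)$ and to $t^2$. Neither convexity of the criterion
nor its behavior at the boundary is used. The lemma is proved in the usual
way for trace inequalities of Jensen type [cf.\ Hansen and Pedersen
(2003)]. For the logarithm it is close to Ball's (1989) use of the
arithmetic-geometric mean inequality with a decomposition of the identity.

The third step, where the saving is largest, is to show that the
likelihood equation is jointly analytic in the law and the parameter. The
only earlier proof known to me is that of DSW; D\"umbgen, Pauly and
Schweizer (2015) obtain a first-order expansion. The geometric series used
below and the appeal to the implicit function theorem are both taken from
DSW. They bound the Lipschitz seminorm of each term of the series by a long
calculation, and for $d=1$ they bound its total variation by counting
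zeros. But each term is a product of functions that depend linearly on
matrices, and the bounded Lipschitz norm is submultiplicative, so no
calculation is needed (Lemma \ref{products}). By polarization, the same
bound for products holds for a norm defined by quadratic inequalities. This
settles the sup norm for $d=1$. For $d>1$ it gives a result that appears to
be new: DSW, Corollary 24, obtain $k$ derivatives by using polynomials of
degree $2k+4$, whereas degree $2$ suffices for analyticity.

Section \ref{further}, which is not needed for the main theorem, recovers
the $C^k$ theorem of DSW and asymptotic normality. Their results on general
weight functions, on the rank of the limiting covariance, on uniformity in
$P$, and on extending the functional to all laws when $d=1$ are not treated
here.

\section{Definitions and preliminaries}
By a {\it law} we mean a Borel probability measure on a Euclidean space,
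and we write $Qf:=\int f\,dQ$. The space $\SSS_d$ of real symmetric
$d\times d$ matrices has the inner product $\tr(AB)$ and the operator norm
$\|A\|$. Its positive definite elements form the open cone $\PP_d$. Write
$A\le B$ if $B-A$ is nonnegative definite. Inversion reverses this order on
$\PP_d$, and $\tr(DA)\le\tr(DB)$ whenever $A\le B$ and $D\ge0$.

Let $d\ge1$, $\nu>0$, and $a:=\nu+d$. Up to terms free of the parameters,
the negative $t_\nu$ log likelihoods for pure scatter and for location and
scatter are
\begin{align*}
H_{\nu,d}(y,A)&:=\frac12\log\det A
 +\frac a2\log\frac{\nu+y'A\inv y}{\nu+y'y},\\
h_{\nu,d}(x,\mu,\Sigma)&:=\frac12\log\det\Sigma
 +\frac a2\log\frac{\nu+(x-\mu)'\Sigma\inv(x-\mu)}{\nu+x'x},
\end{align*}
where $A,\Sigma\in\PP_d$ and $\mu\in\RR^d$. They are bounded in $y$ and $x$
respectively, and so integrable for every law. If $A\mapsto QH_{\nu,d}(A)$
attains its absolute minimum at a unique point, that point is the
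{\it M-functional} $A_\nu(Q)$. Likewise $(\mu_\nu,\Sigma_\nu)(P)$ is the
unique minimizer of $Ph_{\nu,d}$, if there is one.

\dfn The class $\UU_{d,a}$ consists of the laws $Q$ on $\RR^d$ such that
\begin{equation}\label{KT}
aQ(L^c)>\codim L
\end{equation}
for every linear subspace $L\ne\RR^d$, including $\{0\}$. The class
$\VV_{d,a}$ is defined in the same way with affine subspaces, including
points.
\medskip

A {\it test space} will be a Banach space $Y$ of bounded Borel functions on
$\RR^d$, containing the constants, whose norm dominates a positive multiple
of the sup norm. Every finite signed measure then acts, by integration, as
an element of the dual space $Y^*$.

\dfn A functional on a class of laws is {\it analytic} (or $C^k$) {\it at
$Q$ for $Y^*$} if there are an open neighborhood $V$ of $Q$ in $Y^*$ and an
analytic (or $C^k$) map on $V$ such that every law in $V$ belongs to the
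class, and the functional agrees with the map at these laws.
\medskip

Two test spaces occur in the main theorem. One is the space $BL$ of bounded
Lipschitz functions, with $\|f\|_{BL}:=\|f\|_{\sup}+\mathrm{Lip}(f)$. Since
$\mathrm{Lip}(fg)\le\|f\|_{\sup}\mathrm{Lip}(g)+\|g\|_{\sup}\mathrm{Lip}(f)$,
we have
\begin{equation}\label{algebra}
\|fg\|_{BL}\le\|f\|_{BL}\|g\|_{BL}.
\end{equation}

For the other, let $\EE$ be the class of sets $\{p>0\}$, where $p$ is a
polynomial on $\RR^d$ of degree at most $2$. For a finite signed measure
$\phi$ put $\|\phi\|_\EE:=\sup_{E\in\EE}|\phi(E)|$. Let $Y_\EE$ consist of
the bounded Borel $f$ such that, for some constant $K$,
$|\int f\,d\phi|\le K\|\phi\|_\EE$ for all $\phi$. The least such $K$ is
the norm of $f$. Point masses show that this norm dominates the sup norm,
and the defining inequality is preserved under uniform limits, so $Y_\EE$
is complete. Indicators of sets in $\EE$, among them the constant $1$, have
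norm at most $1$. Thus $Y_\EE$ is a test space, and on signed measures the
norm of $Y_\EE^*$ is just $\|\cdot\|_\EE$.

If $d=1$, then $\EE$ consists of the open intervals, bounded or not, and
the complements of compact intervals. So for the sup norm
$\|\phi\|_\KK:=\sup_x|\phi((-\infty,x])|$ we have
\begin{equation}\label{kolm}
\|\phi\|_\KK\le\|\phi\|_\EE\le3\|\phi\|_\KK.
\end{equation}

\section{Pure scatter}\label{purescatter}
Fix a law $Q$ on $\RR^d$ and write $H:=H_{\nu,d}$. It is convenient to
differentiate with respect to $C:=A\inv$. Given $A\in\PP_d$ and
$\Delta\in\SSS_d$, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of
$A^{1/2}\Delta A^{1/2}$, and put
\[
w_\Delta(y):=\frac{y'\Delta y}{\nu+y'Cy},\qquad\text{so that}\quad
|w_\Delta|\le\|A\|\,\|\Delta\|.
\]
Whenever $C+\Delta\in\PP_d$, the definition of $H$ gives
\begin{equation}\label{increment}
2QH\big((C+\Delta)\inv\big)-2QH(A)
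=a\int\log(1+w_\Delta)\,dQ-\sum_{i=1}^d\log(1+\lambda_i).
\end{equation}
For small $\Delta$ the logarithms can be expanded in power series,
uniformly in $y$. Hence $QH$ is a smooth function of $C$. Its gradient is
$\frac12(\Psi(A)-A)$, where
\[
\Psi(A):=a\int\frac{yy'}{\nu+y'A\inv y}\,dQ(y),
\]
and its Hessian is the quadratic form
\begin{equation}\label{hessian}
\Delta\ \mapsto\ \frac12\Big(\sum_{i=1}^d\lambda_i^2
-a\int w_\Delta^2\,dQ\Big).
\end{equation}
So $A$ is a critical point if and only if $\Psi(A)=A$.

At a critical point $A$, take any orthonormal basis $e_1,\dots,e_d$ of
$\RR^d$ and define
\[
p_0(y):=\frac{\nu}{\nu+y'Cy},\qquad
p_i(y):=\frac{(e_i'A^{-1/2}y)^2}{\nu+y'Cy},\quad i=1,\dots,d.
\]
These nonnegative weights satisfy
\begin{equation}\label{weights}
p_0>0,\qquad \sum_{i=0}^dp_i=1,\qquad aQp_i=1\quad(i=1,\dots,d),
\end{equation}
the last because $aQp_i=e_i'A^{-1/2}\Psi(A)A^{-1/2}e_i$.

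\begin{lem}\label{jensen}
Suppose $\Psi(A)=A$ and $\Delta\ne0$. If $f$ is strictly convex on an
interval containing $0,\lambda_1,\dots,\lambda_d$, and $f(0)=0$, then
\[
a\int f(w_\Delta)\,dQ<\sum_{i=1}^df(\lambda_i).
\]
\end{lem}
\pff Take the $e_i$ to be eigenvectors of $A^{1/2}\Delta A^{1/2}$. Then
$w_\Delta=p_0\cdot0+\sum_{i\ge1}p_i\lambda_i$, so by Jensen's inequality
$f(w_\Delta)\le\sum_{i\ge1}p_if(\lambda_i)$. Some $\lambda_j$ is not $0$.
Since $p_0>0$, the inequality is strict on the set $\{p_j>0\}$, which has
positive probability by (\ref{weights}). Now integrate, using
$aQp_i=1$. \qed
\medskip

In the next theorem, the proof that (\ref{KT}) is necessary is essentially
that of Tyler (1988).

\begin{thm}\label{scatter}
Let $d\ge1$ and $\nu>0$.
\fl (a) If $A$ is a critical point of $QH$, then $A$ is its unique absolute
minimum, the Hessian (\ref{hessian}) is positive definite at $A$, and
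$Q\in\UU_{d,a}$.
\fl (b) If $Q\in\UU_{d,a}$, then $QH$ has a critical point.
\fl Thus $A_\nu$ is defined exactly on $\UU_{d,a}$, and $A_\nu(Q)$ is the
only critical point of $QH$.
\end{thm}
\pff (a): For $\Delta\ne0$, Lemma \ref{jensen} with $f(t)=-\log(1+t)$ says
that (\ref{increment}) is positive. With $f(t)=t^2$ it says that
(\ref{hessian}) is positive. If $L$ is a linear subspace of codimension
$k\ge1$, choose the basis so that $e_1,\dots,e_k$ are orthogonal to
$A^{-1/2}L$. Then $p_1+\dots+p_k$ vanishes on $L$, is everywhere less than
$1$, and has integral $k/a>0$. Hence $Q(L^c)>k/a$.

(b): The map $\Psi$ preserves order. It takes $\PP_d$ into itself, because
no hyperplane through $0$ carries $Q$. As $t\to\infty$,
\[
t\inv\tr\Psi(tI)=a\int\frac{|y|^2}{\nu t+|y|^2}\,dQ(y)\to0,
\]
so $\Psi(A_0)\le A_0$ for $A_0:=tI$ with $t$ large. The iterates
$A_{n+1}:=\Psi(A_n)$ therefore decrease to some $A\ge0$. If $A$ is
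nonsingular, then $\Psi(A)=A$ by continuity.

Otherwise let $\Pi$ be the orthogonal projection onto the kernel of $A$,
and let $k\ge1$ be its rank. Then $A+\Pi\in\PP_d$ and
$(A+\Pi)\inv\Pi=\Pi$. For $D_n:=A_n\inv-(A_n+\Pi)\inv\ge0$ we get
\begin{align*}
a\int\frac{y'D_ny}{\nu+y'A_n\inv y}\,dQ(y)
&=\tr(D_nA_{n+1})\le\tr(D_nA_n)\\
&=\tr\big((A_n+\Pi)\inv\Pi\big)\to k.
\end{align*}
If $v:=\Pi y\ne0$, then $y'A_n\inv y\ge(v'y)^2/(v'A_nv)\to\infty$ by the
Cauchy inequality, while $y'(A_n+\Pi)\inv y$ has a finite limit. So the
nonnegative integrand tends to $1$ at such $y$. Fatou's lemma gives
$aQ(\Pi y\ne0)\le k$, contrary to (\ref{KT}) for $L=\ker\Pi$. \qed

\section{Location and scatter}
For $\nu>1$, location and scatter in $\RR^d$ reduce to pure scatter in
$\RR^{d+1}$ with $\nu-1$ degrees of freedom, the number $a$ being
unchanged. This reduction is due to Kent and Tyler (1991) and Kent, Tyler
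and Vardi (1994), and a proof is included for completeness. Let
$T_1(x):=(x',1)'$, let $e$ be the last coordinate vector of $\RR^{d+1}$,
and put
\begin{equation}\label{lift}
A(\mu,\Sigma):=
\begin{pmatrix}I&\mu\\0&1\end{pmatrix}
\begin{pmatrix}\Sigma&0\\0&1\end{pmatrix}
\begin{pmatrix}I&0\\\mu'&1\end{pmatrix}
=\begin{pmatrix}\Sigma+\mu\mu'&\mu\\\mu'&1\end{pmatrix}.
\end{equation}
This is a polynomial bijection, with polynomial inverse, from
$\RR^d\times\PP_d$ onto the slice $M:=\{A\in\PP_{d+1}:\ e'Ae=1\}$.

\begin{thm}\label{locscat}
Let $\nu>1$, let $P$ be a law on $\RR^d$, and let $Q:=P\circ T_1\inv$. Then
$P\in\VV_{d,a}$ if and only if $Q\in\UU_{d+1,a}$. In that case
$Ph_{\nu,d}$ has exactly one critical point, which is its unique absolute
minimum $(\mu_\nu,\Sigma_\nu)(P)$, and
$A(\mu_\nu,\Sigma_\nu)=A_{\nu-1}(Q)$. Otherwise it has no critical point.
\end{thm}
\pff A linear subspace $L$ of $\RR^{d+1}$ orthogonal to $e$ has $Q(L)=0$,
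and so satisfies (\ref{KT}) since $a>d+1$. The other proper linear
subspaces correspond, by $L\mapsto T_1\inv(L)$, to the proper affine
subspaces of $\RR^d$, with equal codimensions. This proves the first
statement.

For $A=A(\mu,\Sigma)$ and $z=T_1(x)$, the factorization (\ref{lift}) gives
$\det A=\det\Sigma$ and $z'A\inv z=1+(x-\mu)'\Sigma\inv(x-\mu)$. Hence
\[
Ph_{\nu,d}(\mu,\Sigma)=QH\big(A(\mu,\Sigma)\big),\qquad H:=H_{\nu-1,d+1}.
\]
By Theorem \ref{scatter}, it remains to show that $QH$ and its restriction
to $M$ have the same critical points. Form $\Psi$ with $(\nu-1,d+1)$ in
place of $(\nu,d)$. Since $e'z=1$ almost surely for $Q$, we have
$\tr(A\inv\Psi(A))=a-(\nu-1)e'\Psi(A)e$ for every $A\in\PP_{d+1}$, that is,
\begin{equation}\label{traceid}
\tr\big(A\inv(\Psi(A)-A)\big)=(\nu-1)\big(1-e'\Psi(A)e\big).
\end{equation}
Thus $\Psi(A)=A$ implies $A\in M$. Conversely, at a critical point of the
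restriction, the gradient with respect to $A$, namely
$-\frac12A\inv(\Psi(A)-A)A\inv$, is a multiple of $ee'$. So
$\Psi(A)-A=\lambda Aee'A$ for some real $\lambda$. Then (\ref{traceid})
reads $\lambda=-(\nu-1)\lambda$, and $\lambda=0$. \qed

\section{Analyticity of $t$ functionals}
The gradient of $H_{\nu,d}(y,A)$ with respect to $C=A\inv$ is
\[
G(y,A):=\frac12\Big(\frac{a\,yy'}{\nu+y'Cy}-A\Big).
\]
For a test space $Y$ containing the entries of $G(\cdot,A)$, and
$\phi\in Y^*$, let $F(\phi,A)\in\SSS_d$ be the result of applying $\phi$ to
each entry. For a law $Q$, then, $F(Q,A)$ is the gradient of $QH_{\nu,d}$
with respect to $C$. The next lemma, with $w_\Delta$ as in Section
\ref{purescatter}, is the only estimate needed.

\begin{lem}\label{products}
Let $Y$ be $BL$ or $Y_\EE$, and let $A\in\PP_d$. There is a $K<\infty$ such
that for all $j\ge1$ and $\Delta_1,\dots,\Delta_j\in\SSS_d$,
\[
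\|w_{\Delta_1}\cdots w_{\Delta_j}\|_Y\le
K^j\|\Delta_1\|\cdots\|\Delta_j\|.
\]
\end{lem}
\pff Each $w_\Delta$ is bounded and has the bounded gradient
$2(\Delta y-w_\Delta Cy)/(\nu+y'Cy)$. The linear map
$\Delta\mapsto w_\Delta$ from the finite-dimensional space $\SSS_d$ into
$BL$ has some finite norm $K$. So for $BL$ the lemma follows from
(\ref{algebra}).

For $Y_\EE$, note that every set $\{w_\Delta>t\}$ is in $\EE$. If
$\|A\|\,\|\Delta\|\le1$, then
\[
w_\Delta^j=(-1)^j+\int_{-1}^1jt^{j-1}1_{\{w_\Delta>t\}}\,dt,
\]
which has norm at most $3$ by Fubini's theorem. By homogeneity,
$\|w_\Delta^j\|_Y\le3(\|A\|\,\|\Delta\|)^j$ for all $\Delta$. We may assume
that each $\|\Delta_i\|=1$. Then the polarization identity
\[
w_{\Delta_1}\cdots w_{\Delta_j}=\frac1{2^jj!}\sum_{s\in\{-1,1\}^j}
s_1\cdots s_j\,\big(w_{s_1\Delta_1+\dots+s_j\Delta_j}\big)^j
\]
bounds the norm of the product by $3(j\|A\|)^j/j!\le(9\|A\|)^j$. \qed

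\begin{thm}\label{main}
Let $d\ge1$, $\nu>0$, and $X:=Y^*$, where $Y$ is $BL$ or $Y_\EE$.
\fl (a) $F$ is analytic on $X\times\PP_d$.
\fl (b) For each $Q\in\UU_{d,\nu+d}$, the partial derivative of $F$ with
respect to $C$ at $(Q,A_\nu(Q))$ is an invertible linear map of $\SSS_d$.
\fl (c) $A_\nu$ is analytic for $X$ at every law in $\UU_{d,\nu+d}$.
\fl (d) If $\nu>1$, then $(\mu_\nu,\Sigma_\nu)$ is analytic for $X$ at
every law in $\VV_{d,\nu+d}$.
\fl (e) If $\nu>1$ and $d=1$, then $\mu_\nu$ and $\sigma_\nu^2:=\Sigma_\nu$
are analytic on $\VV_{1,\nu+1}$ for the sup norm $\|\cdot\|_\KK$.
\end{thm}
\pff (a): Fix $C=A\inv\in\PP_d$ and $B\in\SSS_d$. For small $\Delta$,
\[
\frac{y'By}{\nu+y'(C+\Delta)y}=\frac{w_B}{1+w_\Delta}
=\sum_{j=0}^\infty(-1)^jw_Bw_\Delta^j.
\]
By Lemma \ref{products}, the $j$th term comes from a $j$-linear map into
$Y$ of norm at most $K^{j+1}\|B\|$. So the series converges in $Y$ for
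small $\Delta$, necessarily to its pointwise sum. Each entry of $yy'$ is of
the form $y'By$, and matrix inversion is analytic. Hence each entry of
$G(\cdot,A)$ is an analytic function of $A$ with values in $Y$. Composing
with the bounded bilinear pairing of $X$ and $Y$ gives (a).

(b): This derivative is the Hessian, which is positive definite by Theorem
\ref{scatter}(a).

(c): By (a), (b) and Theorem \ref{ift}, there is an analytic map
$\phi\mapsto A(\phi)\in\PP_d$ on a neighborhood $V$ of $Q$ in $X$ with
$F(\phi,A(\phi))=0$. For any law $R\in V$, this says that $A(R)$ is a
critical point of $RH_{\nu,d}$. By Theorem \ref{scatter}(a),
$R\in\UU_{d,\nu+d}$ and $A(R)=A_\nu(R)$.

(d): The linear map $f\mapsto f\circ T_1$, from the test space on
$\RR^{d+1}$ to the one on $\RR^d$, has norm at most $1$. Indeed $T_1$ is an
isometry, and it pulls quadratic polynomials back to polynomials of degree
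at most $2$. The adjoint is a bounded linear map taking each law $P$ to
$P\circ T_1\inv$. Follow it by the map from (c) for $(\nu-1,d+1)$, and then
by the polynomial map that recovers $(\mu,\Sigma)$ from (\ref{lift}). The
composition is analytic, and Theorem \ref{locscat} gives (d).

(e): This is (d) for $Y=Y_\EE$, in view of (\ref{kolm}). \qed

\rmk The norm of $BL^*$ metrizes weak convergence of laws [Dudley (2002,
Theorem 11.3.3)]. So (c) and (d) include the facts that the two domains are
weakly open and the functionals weakly continuous. The domains are also
weakly dense, since they contain all laws with densities. Analyticity for
$\|\cdot\|_\EE$ implies it for any larger norm, such as those defined by
polynomials of higher degree in DSW, Corollary 24.

\section{Other norms and the delta-method}\label{further}
DSW, Theorem 18, prove $C^k$ differentiability for norms built from
rational functions. This follows in the same way as Theorem \ref{main}. For
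$0<\eta<1$ let $\WW_\eta$ be the set of $C\in\PP_d$ with all eigenvalues in
$(\eta,1/\eta)$, and put $g_C(y):=1+y'Cy$. Given $r\ge1$, take as
generators the constant $1$ and all functions $m/(g_{C_1}\cdots g_{C_j})$,
where $1\le j\le r$, $m$ is a monic monomial of degree $2j$, and the
$C_i\in\WW_\eta$ take at most two distinct values. The generators are
bounded by $\eta^{-r}$. Let $Y_{\eta,r}$ be the space of sums
$\sum_sc_sf_s$ of generators $f_s$ with $\sum_s|c_s|<\infty$, normed by the
infimum of $\sum_s|c_s|$ over all representations. It is a quotient of an
$\ell^1$ space by a closed subspace, and so a test space. For
$\eta=\delta/\nu$, its dual is the space $X_{\delta,r,\nu}$ of DSW.

\begin{thm}\label{Ck}
Let $k\ge1$, $X:=Y_{\eta,k+2}^*$, and
$W:=\{A\in\PP_d:\ A\inv/\nu\in\WW_\eta\}$. Then $F$ is $C^k$ on $X\times W$.
For any $Q\in\UU_{d,\nu+d}$ and any $\eta$ small enough that
$A_\nu(Q)\in W$, the functional $A_\nu$ is $C^k$ at $Q$ for $X$. For
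$\nu>1$ the same holds for $(\mu_\nu,\Sigma_\nu)$ on $\VV_{d,\nu+d}$, as a
function of $P\circ T_1\inv$, with $X$ and $W$ formed for $(\nu-1,d+1)$.
\end{thm}
\pff Consider maps $R_j(C):=m/g_C^j$ from $\WW_\eta$ into $Y_{\eta,k+2}$,
where $m$ is a homogeneous polynomial of degree $2j$. With $q:=y'(D-C)y$ we
have $g_D^{-j}-g_C^{-j}=-q\sum_{i=1}^jg_D^{-i}g_C^{i-j-1}$. Using this
identity once, and then again for each $g_D^{-i}-g_C^{-i}$, gives
\begin{align*}
R_j(D)-R_j(C)&=-mq\sum_{i=1}^jg_D^{-i}g_C^{i-j-1}\\
&=-jmq\,g_C^{-j-1}+mq^2\sum_{i=1}^j\sum_{l=1}^ig_D^{-l}g_C^{l-j-2}.
\end{align*}
The first line has norm $O(\|D-C\|)$ if $j\le k+1$. The double sum term has
norm $O(\|D-C\|^2)$ if $j\le k$. Thus each $R_{k+1}$ is continuous, and for
$j\le k$ each $R_j$ is differentiable, with partial derivatives of the form
$R_{j+1}$. So each $R_1$ is $C^k$. The entries of $yy'/(\nu+y'Cy)$ have the
form $R_1(C/\nu)$, and hence $F$ is $C^k$. The proofs of Theorem
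\ref{main}(b) and (c) now apply with the $C^k$ case of Theorem \ref{ift}.
Theorem \ref{locscat} gives the last statement. \qed
\medskip

For the delta-method the single norm $\|\cdot\|_\EE$ is enough.

\begin{cor}\label{clt}
Let $T$ be $A_\nu$ on $\UU_{d,\nu+d}$ or, for $\nu>1$,
$(\mu_\nu,\Sigma_\nu)$ on $\VV_{d,\nu+d}$. Let $P$ be in the domain of $T$,
and let $P_n$ be the empirical measure of $n$ independent observations with
law $P$. Then $T(P_n)$ is defined with probability tending to $1$, and
\[
T(P_n)-T(P)=P_n\psi+O_p(1/n)
\]
for a bounded continuous function $\psi$ with $P\psi=0$. In particular,
$\sqrt n\,(T(P_n)-T(P))$ is asymptotically normal with mean $0$.
\end{cor}
\pff The positivity sets of a finite-dimensional space of polynomials form
a Vapnik-Chervonenkis class, measurably parametrized by the coefficients.
Such a class is a Donsker class for every law [Dudley (1978, \S7)], so
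$\|P_n-P\|_\EE=O_p(n^{-1/2})$. By Theorem \ref{main} for $Y_\EE$, $P_n$ is
in the domain with probability tending to $1$, and
$T(P_n)-T(P)=DT(P)(P_n-P)+O_p(1/n)$. Differentiating $F(\phi,A(\phi))=0$
shows that $DT(P)\zeta=\int\psi\,d\zeta$ for signed measures $\zeta$. Here
$\psi$ is a fixed linear image of $G(\cdot,A_\nu(P))$, or, for location and
scatter, of the corresponding function on $\RR^{d+1}$ composed with $T_1$.
It is bounded and continuous, and $P\psi=0$ by the likelihood equation. The
finite-dimensional central limit theorem gives the last statement. \qed

\section{Appendix}
{\it Analytic maps and implicit functions}. A map $f$ from an open subset
of a real Banach space into another is {\it analytic} if for each $x$ in
its domain there are $r>0$ and bounded $j$-linear maps $L_j$, with
$\sum_j\|L_j\|r^j<\infty$, such that
\[
f(x+v)=f(x)+\sum_{j=1}^\infty L_j(v,\dots,v)\qquad\text{for }\|v\|<r.
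\]
Such a map has continuous Fr\'echet derivatives of all orders. Bounded
linear and bilinear maps are analytic, and compositions of analytic (or
$C^k$) maps are analytic (or $C^k$). The following is a special case of the
Hildebrandt-Graves theorem [Deimling (1985, Theorems 15.1 and 15.3 and
Corollary 15.1)].

\begin{thm}\label{ift}
Let $X$ be a real Banach space and $Z$ a finite-dimensional one. Let $F$ be
an analytic map (or a $C^k$ map, $k\ge1$) from an open set
$U\subset X\times Z$ into $Z$. Suppose $F(x_0,z_0)=0$, and the partial
derivative of $F$ with respect to $z$ is invertible at $(x_0,z_0)$. Then on
some open neighborhood of $x_0$ there is an analytic (or $C^k$) map $g$
into $Z$ with $g(x_0)=z_0$, $(x,g(x))\in U$, and $F(x,g(x))=0$.
\end{thm}

\bigskip
\centerline{REFERENCES}
\medskip

\bbe
{\sc Auderset}, C., {\sc Mazza}, C., and {\sc Ruh}, E.\ A.\ (2005). Angular
Gaussian and Cauchy estimation. {\it J.\ Multivariate Anal.} {\bf 93}
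180--197.

\bbe
{\sc Ayadi}, I., {\sc Bouchard}, F., and {\sc Pascal}, F.\ (2026).
Covariance maximum likelihood estimation for matrix-variate
$t$-distributions: a unified treatment across sample regimes. Preprint,
arXiv:2612.09275.

\bbe
{\sc Ball}, K.\ (1989). Volumes of sections of cubes and related problems.
In {\it Geometric Aspects of Functional Analysis}, {\it Lecture Notes in
Math.} {\bf 1376} 251--260. Springer, Berlin.

\bbe
{\sc Deimling}, K.\ (1985). {\it Nonlinear Functional Analysis}. Springer,
Berlin.

\bbe
{\sc Dudley}, R.\ M.\ (1978). Central limit theorems for empirical
measures. {\it Ann.\ Probab.} {\bf 6} 899--929.

\bbe
{\sc Dudley}, R.\ M.\ (2002). {\it Real Analysis and Probability}, 2nd ed.
Cambridge University Press.

\bbe
{\sc Dudley}, R.\ M., {\sc Sidenko}, S., and {\sc Wang}, Z.\ (2008).
Differentiability of M-functionals of location and scatter based on $t$
likelihoods. arXiv:0801.3052.

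\bbe
{\sc Dudley}, R.\ M., {\sc Sidenko}, S., and {\sc Wang}, Z.\ (2009).
Differentiability of $t$-functionals of location and scatter. {\it Ann.\
Statist.} {\bf 37} 939--960.

\bbe
{\sc D\"umbgen}, L., {\sc Pauly}, M., and {\sc Schweizer}, T.\ (2015).
M-functionals of multivariate scatter. {\it Statist.\ Surveys} {\bf 9}
32--105.

\bbe
{\sc D\"umbgen}, L., and {\sc Tyler}, D.\ E.\ (2005). On the breakdown
properties of some multivariate M-functionals. {\it Scand.\ J.\ Statist.}
{\bf 32} 247--264.

\bbe
{\sc Hansen}, F., and {\sc Pedersen}, G.\ K.\ (2003). Jensen's operator
inequality. {\it Bull.\ London Math.\ Soc.} {\bf 35} 553--564.

\bbe
{\sc Kent}, J.\ T., and {\sc Tyler}, D.\ E.\ (1991). Redescending
M-estimates of multivariate location and scatter. {\it Ann.\ Statist.}
{\bf 19} 2102--2119.

\bbe
{\sc Kent}, J.\ T., {\sc Tyler}, D.\ E., and {\sc Vardi}, Y.\ (1994). A
curious likelihood identity for the multivariate $t$-distribution.
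{\it Commun.\ Statist.\ Simul.\ Comput.} {\bf 23} 441--453.

\bbe
{\sc Maronna}, R.\ A.\ (1976). Robust M-estimators of multivariate location
and scatter. {\it Ann.\ Statist.} {\bf 4} 51--67.

\bbe
{\sc Tyler}, D.\ E.\ (1988). Some results on the existence, uniqueness, and
computation of the M-estimates of multivariate location and scatter.
{\it SIAM J.\ Sci.\ Statist.\ Comput.} {\bf 9} 354--362.

\bbe
{\sc Wiesel}, A.\ (2012). Geodesic convexity and covariance estimation.
{\it IEEE Trans.\ Signal Process.} {\bf 60} 6182--6189.

\end{document}
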